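\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tk}{\tilde k}
\newcommand{\tth}{\tilde\theta}
\newcommand{\tta}{\tilde\tau}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title{A short proof of state transfer in edge-perturbed\\ strongly regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Godsil, Guo, Kempton and Lippner showed that if the eigenvalues of a strongly
regular graph are congruent modulo $4$, then one weighted edge and two weighted
loops are enough to produce perfect state transfer. We derive their theorem in a
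few lines from the matrix equation that defines a strongly regular graph. An
explicit perturbation at $u$ and $v$ fixes the eigenvalues supporting $e_u+e_v$
and translates those supporting $e_u-e_v$ by an integer congruent to $2$ modulo
$4$, so that transfer occurs at time $\pi/2$. The same calculation gives their
dense set of weights, their converse for primitive graphs (now for all real
weights), and their theorem on pretty good state transfer.
\end{abstract}

\section{Introduction and preliminary definitions}

Let $X$ be a graph, possibly with weights and loops, and let $A$ be its adjacency
matrix. The continuous-time quantum walk on $X$ is the family of unitary matrices
\[
U(t)=\exp(itA).
\]
Since the work of Bose \cite{Bose} on spin chains, a central question has been how
accurately this walk can carry a state from one vertex to another.

\begin{definition}
Between distinct vertices $u$ and $v$ of $X$ there is
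\begin{enumerate}[(i)]
\item \emph{perfect state transfer} if $|U(t)_{u,v}|=1$ for some $t>0$;
\item \emph{pretty good state transfer} if $\sup_{t>0}|U(t)_{u,v}|=1$.
\end{enumerate}
\end{definition}

A $k$-regular simple graph on $n$ vertices, neither complete nor empty, is
\emph{strongly regular} with parameters $(n,k,a,c)$ if $A^2=kI+aA+c(J-I-A)$, where
$J$ is the all-ones matrix. Writing $\theta>\tau$ for the roots of
$\lambda^2-(a-c)\lambda-(k-c)$, we may put this equation in the form
\begin{equation}\label{eq:srg}
(A-\theta I)(A-\tau I)=cJ .
\end{equation}
It follows that each eigenvalue of $A$ is one of $k,\theta,\tau$. It also follows
that each polynomial in $A$ is a linear combination of $I$, $A$ and $J$, and so has
constant diagonal. The graph is \emph{primitive} if it and its complement are both
connected. See \cite[Chapter 10]{GR} for background.

Very few strongly regular graphs have perfect state transfer \cite{CGGV}. Godsil,
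Guo, Kempton and Lippner \cite{GGKL} found that many acquire it after a local
change. For real $\beta$ and $\gamma$, let $X^{\beta,\gamma}$ be obtained from $X$
by adding $\beta$ to the weight of the pair $uv$ and attaching a loop of weight
$\gamma$ at each of $u$ and $v$. Their main theorem \cite[Theorem 1]{GGKL} is the
following, which we state with explicit weights and time.

\begin{theorem}\label{main:pst}
Suppose that the eigenvalues $k,\theta,\tau$ of a strongly regular graph $X$ are
integers with $k\equiv\theta\equiv\tau\pmod 4$. Let $u$ and $v$ be any two distinct
vertices, non-adjacent if $k$ is odd and adjacent if $k$ is even. If
\[
\gamma=-\beta=\theta+\tau+2A_{u,v},
\]
then $X^{\beta,\gamma}$ has perfect state transfer between $u$ and $v$ at time
$\pi/2$.
\end{theorem}

Their second result \cite[Theorem 2]{GGKL} needs no hypothesis on the eigenvalues.

\begin{theorem}\label{main:pgst}
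Let $u$ and $v$ be distinct vertices of a strongly regular graph $X$. The pairs
$(\beta,\gamma)$ for which $X^{\beta,\gamma}$ has pretty good state transfer
between $u$ and $v$ are dense in $\R^2$.
\end{theorem}

The proof of Theorem \ref{main:pst} in \cite{GGKL} is the only earlier one we know
of. It computes the characteristic polynomial of $X^{\beta,\gamma}$ from walk
generating functions, develops a test for strong cospectrality, and uses spectral
idempotents and identities for the multiplicities to extract a cubic and a
quadratic. It then analyses the discriminant of the quadratic to verify a general
criterion for perfect state transfer. We use none of these steps. The quadratic
comes from applying the perturbed matrix twice to $e_u-e_v$, and for the weights
above it factors on sight. The whole proof consists of Lemma \ref{lem:support} and
the paragraph that opens Section \ref{sec:pst}, and relies only on \eqref{eq:srg}
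and the spectral theorem.

We retain several ideas from \cite{GGKL}: treating $e_u+e_v$ and $e_u-e_v$
separately, taking $\beta=-\gamma$, and adding $1$ to the eigenvalues in the
adjacent case. Our weights also reparametrize the family found there, up to a sign
discussed below. The closest argument in style is that of Pal \cite{Pal}, who
perturbs the Laplacian at a pair of twin vertices so as to reverse the phase of
$e_u-e_v$. In his setting this vector is an eigenvector and the perturbation
commutes with the Laplacian. In a primitive strongly regular graph the vector is
instead supported on two eigenvalues, as remarked for adjacent vertices in
\cite[Section 2]{GKM}, and both must be moved at once.

Theorem \ref{main:pgst} is proved in \cite{GGKL} for primitive graphs, using
irreducibility and the field trace. That method is due to Kempton, Lippner and Yau
\cite{KLY} and was generalized by Eisenberg, Kempton and Lippner \cite{EKL}. We
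borrow from these papers the use of a transcendental weight, and from
\cite{GKSS,BCGS} the use of Kronecker's theorem. Our proof needs no Galois theory
and includes the imprimitive graphs.

Section \ref{sec:perturb} contains the calculation on which everything rests. In
Section \ref{sec:pst} we deduce Theorem \ref{main:pst}, followed by the density
statement and the converse that accompany it in \cite{GGKL}. Section
\ref{sec:examples} gives examples, and Section \ref{sec:pgst} proves Theorem
\ref{main:pgst}.

\section{Eigenvalues of the perturbation}\label{sec:perturb}

From now on $X$ is strongly regular and $u,v$ are distinct vertices. Put
$x=e_u+e_v$ and $y=e_u-e_v$. The adjacency matrix of $X^{\beta,\gamma}$ is $A+H$,
where
\[
H=\frac{\gamma+\beta}{2}\,xx^T+\frac{\gamma-\beta}{2}\,yy^T .
\]
To treat adjacent and non-adjacent pairs together, let $\delta=A_{u,v}$ and set
\[
B=A+\delta I,\qquad
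(\tk,\tth,\tta)=(k+\delta,\ \theta+\delta,\ \tau+\delta),\qquad
s=\tth+\tta .
\]
We work with $M=B+H$ and $V(t)=\exp(itM)$. This does not affect state transfer,
since $V(t)$ is $e^{it\delta}$ times the transition matrix of $X^{\beta,\gamma}$.

The \emph{support} of a vector is the set of eigenvalues of $M$ in whose
eigenspaces it has a non-zero component. If $f$ is a polynomial and $f(M)$
annihilates the vector, then the support consists of roots of $f$.

\begin{lemma}\label{lem:support}
For all real $\beta$ and $\gamma$, the following hold.
\begin{enumerate}[(a)]
\item The support of $x$ consists of eigenvalues of
$M_+=B+\frac{\gamma+\beta}{2}xx^T$. In particular, it is contained in
$\{\tk,\tth,\tta\}$ when $\beta=-\gamma$.
\item The support of $y$ consists of roots of
\[
P(\lambda)=(\lambda-s)\bigl(\lambda-(\gamma-\beta)\bigr)+\tth\tta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The span of $x,Bx,B^2x,\ldots$ is invariant under $M_+$. It is orthogonal to
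$y$, because $y^TB^jx=(B^j)_{u,u}-(B^j)_{v,v}=0$. Hence $M$ and $M_+$ agree on it,
and $f(M)x=f(M_+)x$ for every polynomial $f$. Take $f$ to be the minimal polynomial
of $M_+$.

(b) Since $Jy=0$, equation \eqref{eq:srg} gives $(B-sI)By=-\tth\tta\,y$. The four
entries of $B$ indexed by $\{u,v\}$ all equal $\delta$, so $By$ vanishes at $u$ and
$v$, and thus $HBy=0$. Also $Hy=(\gamma-\beta)y$. Therefore
\[
(M-sI)\bigl(M-(\gamma-\beta)I\bigr)y=(M-sI)By=(B-sI)By=-\tth\tta\,y,
\]
that is, $P(M)y=0$.
\end{proof}

After the shift by $\delta$, the polynomial $P$ is the quadratic of
\cite[Corollary 12]{GGKL}, except that $\beta-\gamma$ is printed there in place of
$\gamma-\beta$. This accounts for the difference in the signs of the weights.

\section{Perfect state transfer}\label{sec:pst}

\begin{proof}[Proof of Theorem \ref{main:pst}]
In both cases $\tk,\tth,\tta$ are odd and congruent modulo $4$, so
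$s\equiv2\pmod4$. The weights are $\gamma=-\beta=s$, and so
\[
P(\lambda)=(\lambda-s)(\lambda-2s)+\tth\tta=(\lambda-s-\tth)(\lambda-s-\tta).
\]
By Lemma \ref{lem:support}, every eigenvalue in the support of $x$ is congruent to
$\tk$ modulo $4$, and every eigenvalue in the support of $y$ is congruent to
$\tk+2$. Hence
\[
V(\pi/2)x=i^{\tk}x,\qquad V(\pi/2)y=-i^{\tk}y .
\]
Adding these equations gives $V(\pi/2)e_u=i^{\tk}e_v$.
\end{proof}

In the rest of this section we recover the refinements in
\cite[Lemmas 14--16]{GGKL}. They concern the following condition, whose case $r=0$
is the hypothesis of Theorem \ref{main:pst}:
\begin{equation}\label{eq:cond}
(\tk,\tth,\tta)=2^r(k',\theta',\tau')\quad
\text{for an integer $r\ge0$ and odd $k'\equiv\theta'\equiv\tau'\pmod 4$.}
\end{equation}
We will use one more identity. Multiplying $(B-sI)By=-\tth\tta\,y$ by $y^T$, and
noting that $y^TBy=0$, we obtain
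\begin{equation}\label{eq:norm}
\|By\|^2=-2\tth\tta .
\end{equation}

\begin{theorem}\label{thm:dense}
Suppose that \eqref{eq:cond} holds. Let $p\equiv q\equiv1\pmod4$ be positive
integers, let $z=p/q$, and let
\[
\gamma=-\beta=\tfrac12\bigl(s+\tth z+\tta/z\bigr).
\]
Then $X^{\beta,\gamma}$ has perfect state transfer between $u$ and $v$ at time
$t=pq\pi/2^{r+1}$. These values of $\gamma$ are rational and dense in $\R$.
\end{theorem}

\begin{proof}
Now $P(\lambda)=(\lambda-s-\tth z)(\lambda-s-\tta/z)$. Multiplication by $pq/2^r$
sends $\tk,\tth,\tta$ to integers congruent to $k'$ modulo $4$. It sends the roots
of $P$ to
\[
pq(\theta'+\tau')+p^2\theta'\quad\text{and}\quad pq(\theta'+\tau')+q^2\tau',
\]
which are congruent to $k'+2$. As before, $V(t)e_u=i^{k'}e_v$.

The permitted values of $z$ are dense in $(0,\infty)$. The product $\tth\tta$ is
non-zero, hence negative by \eqref{eq:norm}. So $z\mapsto\tth z+\tta/z$ maps
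$(0,\infty)$ continuously onto $\R$, and density follows.
\end{proof}

The converse is stated in \cite{GGKL} for rational weights. We prove it for all
real weights.

\begin{theorem}\label{thm:converse}
Let $X$ be primitive. If $X^{-\gamma,\gamma}$ has perfect state transfer between
$u$ and $v$ for some real $\gamma$, then \eqref{eq:cond} holds.
\end{theorem}

\begin{proof}
We first show that both supports are as large as Lemma \ref{lem:support} allows.
The product $\tth\tta$ equals $c-k$ if $\delta=0$ and $a+1-k$ if $\delta=1$. If it
were zero, then $X$ or its complement would be a disjoint union of cliques. So
$By\ne0$ by \eqref{eq:norm}. As $My=2\gamma y+By$ and $By\perp y$, the vector $y$
is not an eigenvector of $M$. Its support therefore contains both roots
$\lambda_1,\lambda_2$ of $P$.

Since $f(M)x=f(B)x$ for all $f$, the support of $x$ may be computed from $B$. It
contains $\tk$, because $x$ is not orthogonal to the all-ones vector. Suppose it
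omits one of $\tth,\tta$, and call the other one $\mu$. Then $(B-\mu I)x$ lies in
the $\tk$-eigenspace of $B$, and is constant because $X$ is connected. Its entry at
$w\notin\{u,v\}$ counts the neighbours of $w$ in $\{u,v\}$. Since $By\neq0$, this
count is $1$ for some such $w$, and hence for all. Then $u$ and $v$ have no common
neighbour in $X$ or in its complement. This is impossible, as both graphs have
diameter two. Thus the support of $x$ is $\{\tk,\tth,\tta\}$.

Let transfer occur at time $\pi T$. The matrix $V(\pi T)$ is unitary and symmetric,
so it interchanges $e_u$ and $e_v$ up to a common scalar $\omega$. It then
multiplies $x$ by $\omega$ and $y$ by $-\omega$. Comparing phases on the two
supports, we see that $T\tk,T\tth,T\tta$ differ by even integers, and that
$m_j=T(\lambda_j-\tta)$ is an odd integer for $j=1,2$. In particular,
$T(k-\theta)$ and $T(k-\tau)$ are integers. Their sum is $T$ times the positive
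integer $2k-a+c$, so $T$ is rational. Hence the algebraic integers $\theta$ and
$\tau$ are rational, and lie in $\Z$.

Multiplying $(\lambda_1-s)(\lambda_2-s)=P(s)=\tth\tta$ by $T^2$ gives
$(m_1-T\tth)(m_2-T\tth)=T^2\tth\tta$, or
\[
m_1m_2=T\tth N,\qquad\text{where } N=m_1+m_2+T(\tta-\tth)\text{ is even.}
\]
For $\mu\in\{\tk,\tta\}$ it follows that
\[
m_1m_2(\mu-\tth)=\tth\cdot N\cdot T(\mu-\tth)
\]
is a multiple of $4\tth$. Let $2^r$ be the largest power of $2$ dividing $\tth$.
Since $m_1m_2$ is odd, $2^{r+2}$ divides both $\tk-\tth$ and $\tta-\tth$, which is
\eqref{eq:cond}.
\end{proof}

Primitivity is not mentioned in \cite[Lemmas 15 and 16]{GGKL}, but it cannot be
dropped. The $4$-cycle has eigenvalues $2,0,-2$, and it has perfect state transfer
between opposite vertices with $\beta=\gamma=0$.

\section{Examples}\label{sec:examples}

The following graphs are among the examples in \cite{GGKL}. In each case Theorem
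\ref{main:pst} gives integer weights and transfer at time $\pi/2$.

The Clebsch graph has eigenvalues $5,1,-3$. For a non-adjacent pair we take
$\beta=2$ and $\gamma=-2$. Then
\[
P(\lambda)=(\lambda+2)(\lambda+4)-3=(\lambda+1)(\lambda+5),
\]
so $V(\pi/2)$ multiplies $x$ by $i$ and $y$ by $-i$.

For infinite families, let $m$ be a positive multiple of $4$. A Latin square graph
of order $m$ has eigenvalues $3m-3$, $m-3$ and $-3$, all congruent to $1$ modulo
$4$. Any non-adjacent pair has perfect state transfer with $\gamma=-\beta=m-6$. The
Cartesian product of two copies of $K_m$ has eigenvalues $2m-2$, $m-2$ and $-2$,
all congruent to $2$ modulo $4$. Any adjacent pair has perfect state transfer with
$\gamma=-\beta=m-2$.

\section{Pretty good state transfer}\label{sec:pgst}

In this section $X$ is an arbitrary strongly regular graph. We use Kronecker's
approximation theorem in the following form.

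\begin{lemma}[{\cite[Chapter 3]{LZ}}]\label{lem:kronecker}
Let $\alpha_1,\ldots,\alpha_d$ and $\zeta_1,\ldots,\zeta_d$ be real numbers.
Suppose that $\sum_j\ell_j\zeta_j\in2\pi\Z$ for all integers $\ell_j$ with
$\sum_j\ell_j\alpha_j=0$. Then for each $\epsilon>0$ there is a real $t$ such that
$|e^{it\alpha_j}-e^{i\zeta_j}|<\epsilon$ for all $j$.
\end{lemma}

\begin{theorem}\label{thm:pgst}
If $\gamma-\beta$ is transcendental over $\Q(\gamma+\beta)$, then
$X^{\beta,\gamma}$ has pretty good state transfer between $u$ and $v$.
\end{theorem}

\begin{proof}
Let $F$ be the algebraic closure of $\Q(\gamma+\beta)$ in $\mathbb C$. By Lemma
\ref{lem:support}(a), the support of $x$ lies in $F$. We claim that no non-trivial
integer combination of the eigenvalues in the support of $y$ lies in $F$.

If $\tth\tta=0$, then $By=0$ by \eqref{eq:norm}. The support of $y$ is then
$\{\gamma-\beta\}$, and the claim holds. Otherwise, since $P(s)=\tth\tta$, we can
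write the roots of $P$ as $s+\xi$ and $s+\tth\tta/\xi$. Their sum is
$s+\gamma-\beta\notin F$, while $s$ and $\tth\tta$ are integers, so $\xi\notin F$.
If the combination of the roots with integer coefficients $\ell_1,\ell_2$ lies in
$F$, then $\ell_1\xi+\ell_2\tth\tta/\xi=g$ for some $g\in F$. Thus
\[
\ell_1\xi^2-g\xi+\ell_2\tth\tta=0 .
\]
As $F$ is algebraically closed, this forces $\ell_1=\ell_2=0$, proving the claim.

So the two supports are disjoint, and any integer relation among their elements
involves only the support of $x$. Apply Lemma \ref{lem:kronecker} with $\zeta_j=0$
on the support of $x$ and $\zeta_j=\pi$ on the support of $y$. We obtain a sequence
of times along which $V(t)x\to x$ and $V(t)y\to-y$, and hence $V(t)e_u\to e_v$.
Since $V(-t)=\overline{V(t)}$, the times may be taken positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:pgst}]
For each value of $\gamma+\beta$, Theorem \ref{thm:pgst} applies to all but
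countably many values of $\gamma-\beta$.
\end{proof}

\section{Conclusion and open problems}

The weight in Theorem \ref{main:pst} has a simple explanation. Normalize $y$ and
$By$ to get an orthonormal basis of the plane they span, and put
$b=(-\tth\tta)^{1/2}$. When $\gamma=-\beta=s$, the matrices $B$ and $M$ act on this
plane as
\[
\pmat{0&b\\ b&s}\qquad\text{and}\qquad
\pmat{2s&b\\ b&s}=sI+\pmat{s&b\\ b&0}
\]
respectively. Thus the perturbation has the same effect as interchanging the two
basis vectors and adding $sI$, and it translates both eigenvalues by $s$.

The longer method of \cite{GGKL} also yields results that we have not needed or
reproved. These include formulas valid for arbitrary graphs, and an irreducibility
criterion that gives pretty good state transfer for some algebraic weights.

Theorems \ref{thm:dense} and \ref{thm:converse} determine which primitive strongly
regular graphs admit perfect state transfer after a perturbation with
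$\beta=-\gamma$. They do not answer the question, raised in \cite{GGKL}, of what
happens for other weights, and in particular when a single unweighted edge is added
or deleted. Lemma \ref{lem:support} still applies there, but the support of $x$
moves as well.

\end{document}
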